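\documentclass[12pt]{amsart}
\usepackage{amssymb}

\newtheorem{theo}{Theorem}
\newtheorem{lemm}[theo]{Lemma}
\newtheorem{coro}[theo]{Corollary}
\theoremstyle{definition}
\newtheorem{exam}[theo]{Example}

\newcommand{\ZZ}{\mathbb Z}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\FF}{\mathbb F}
\newcommand{\EE}{\mathbb E}
\newcommand{\cC}{\mathcal C}
\newcommand{\cD}{\mathcal D}
\newcommand{\cF}{\mathcal F}
\newcommand{\cT}{\mathcal T}
\newcommand{\cW}{\mathcal W}
\newcommand{\cZ}{\mathcal Z}
\newcommand{\h}{\operatorname{h}}
\newcommand{\HH}{\operatorname{H}}
\newcommand{\step}[1]{\medskip\noindent{\bf #1}}

\begin{document}\allowdisplaybreaks\frenchspacing

\title[Rigidity along an amenable subgroup]{Isomorphism rigidity\\ along an amenable subgroup}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let a countable group $G$ act by automorphisms on a compact abelian group, and let $\Lambda$ be an infinite amenable subgroup that has infinite index in its normalizer and acts with finite entropy. We prove that every mixing $G$-invariant measure with completely positive entropy along $\Lambda$ is a translate of the Haar measure of a subgroup. Isomorphism rigidity follows, with no further assumption on the structure of the groups involved. In particular, all expansive mixing zero-entropy algebraic actions of the discrete Heisenberg group are isomorphism rigid, although their abelian sub-actions may all be Bernoulli. The proof uses the weak Pinsker theorem and the product test in place of stable subgroups and half-spaces.
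\end{abstract}

\maketitle

\section{Introduction}

An {\bf algebraic action} of a countable group $G$ is an action by continuous automorphisms of a compact metrizable abelian group. A single ergodic automorphism is measurably a Bernoulli shift, and so remembers only its entropy. A second, commuting automorphism can change this completely: invariant measures become scarce, and measurable isomorphisms are forced to be algebraic. For invariant measures this goes back to Lyons~\cite{Ly} and Rudolph~\cite{Ru}. Isomorphism rigidity for $\ZZ^d$-actions was proved for tori and solenoids in~\cite{KKS,EL}, and for classes of zero-dimensional groups in~\cite{KS,BS,Ei}. Einsiedler and Ward~\cite{EW} reached infinite-dimensional connected groups by treating a family of $\ZZ^3$-actions with completely positive entropy along a plane. Bhattacharya~\cite{Bh08} then proved rigidity for zero-entropy $\ZZ^d$-actions all of whose lower rank sub-actions have completely positive entropy.

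These isomorphism theorems draw on commutative algebra and the geometry of $\ZZ^d$: eigenvalues or valuations supply half-spaces, and subgroups contracted along them. Such objects need not exist for other acting groups. Strong results are known for large linear groups acting on tori~\cite{BFLM,BQ}, and algebraic actions of non-commutative amenable groups have a well-developed entropy theory~\cite{CL,KL,LS}. However, we know of no isomorphism rigidity theorem for infinite-dimensional actions of such groups, except those inherited from an abelian subgroup.

It was suggested in~\cite{EW} that the rigidity found there is much more widespread than the proof shows. We confirm this by removing both the algebra and the geometry. Only two entropy hypotheses along a subgroup $\Lambda$ remain, together with mixing. The subgroup may be any infinite amenable group of infinite index in its normalizer, and the compact group is arbitrary. For $G=\ZZ^d$ this gives a new proof of known theorems, and it does not settle Schmidt's question on connected groups (see Section~\ref{s:remarks}). For the Heisenberg group it answers the corresponding question about expansive actions completely.

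Write $\lambda_X$ for the Haar measure of $X$. Properties of an algebraic action refer to $\lambda_X$ unless another measure is named. A measurable map $\varphi\colon X_1\to X_2$ between algebraic $G$-actions is
\begin{itemize}
\item {\bf equivariant} if $\varphi(gx)=g\varphi(x)$ a.e.\ for each $g\in G$;
\item a {\bf conjugacy} if it is also an isomorphism of measure spaces;
\item {\bf affine} if it agrees a.e.\ with a continuous homomorphism followed by a translation.
\end{itemize}
An invariant measure $\mu$ is {\bf mixing} if $\mu(A\cap gB)\to\mu(A)\mu(B)$ as $g$ leaves finite subsets of $G$. It has {\bf completely positive entropy} along an amenable subgroup $\Lambda$ if every non-trivial finite partition has positive $\Lambda$-entropy. By duality, algebraic actions correspond to countable left $\ZZ G$-modules $M$, and we write $X_M=\widehat M$. The action $X_M$ is mixing exactly when every non-zero element of $M$ has finite stabilizer.

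The {\bf Heisenberg group} $H$ is generated by $u_1,u_2,u_3$, where $u_3$ is central and $u_2u_1=u_3u_1u_2$.

\begin{exam}\label{e:helmet}
For either choice of sign, $H$ acts on $\QQ(t)$ by
\[
u_1r(t)=t\,r(t),\qquad u_2r(t)=\pm(1+t)\,r(2t),\qquad u_3r(t)=2r(t).
\]
Let $M_\pm$ be the $\ZZ H$-module generated by $1$. Its generator is killed by $u_3-2$ and by $1+u_1\mp u_2$, so the connected group $X_{M_\pm}$ is a non-commutative relative of the `space helmet' of~\cite{EW}. We shall see that these actions are expansive and mixing with zero entropy, and that every maximal abelian subgroup of $H$ acts on them as a Bernoulli shift. No rigidity can therefore come from an abelian subgroup.
\end{exam}

\begin{theo}\label{t:heis}
Let $X_1$ and $X_2$ be expansive algebraic actions of the Heisenberg group with zero entropy, and suppose that $X_1$ is mixing. Then every equivariant map from $X_1$ to $X_2$ is affine.
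\end{theo}

The groups need not be connected here. With $\ZZ^d$ in place of $H$ the statement is false in general~\cite{Bh03,BS}.

Section~\ref{s:main} states the general theorems and derives Theorem~\ref{t:heis} from them. Section~\ref{s:examples} contains examples, among them two non-conjugate $H$-actions that are conjugate on every subgroup of infinite index. The measure rigidity theorem on which everything rests is proved in Section~\ref{s:proof}.

\section{Amenable sub-actions and isomorphism rigidity}\label{s:main}

Call a subgroup $\Lambda$ of a countable group $G$ {\bf admissible} if it is infinite and amenable, and has infinite index in its normalizer. The group $G$ itself need not be amenable.

\begin{theo}\label{t:main}
Let $\Lambda$ be an admissible subgroup of $G$, and let $X_1$ and $X_2$ be algebraic $G$-actions on which $\Lambda$ acts with finite entropy. Suppose that $X_1$ is mixing and has completely positive entropy along $\Lambda$. Then every equivariant map from $X_1$ to $X_2$ is affine. In particular, if the two actions are conjugate then they are algebraically isomorphic.
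\end{theo}

The theorem of~\cite{EW} is the case $G=\ZZ^3$, $\Lambda=\ZZ^2$ for a special class of modules. As there, the result comes from a statement about invariant measures.

\begin{theo}\label{t:meas}
Let $\Lambda$ be an admissible subgroup of $G$, and let $X$ be an algebraic $G$-action on which $\Lambda$ acts with finite entropy. Let $\mu$ be a mixing $G$-invariant probability measure on $X$ with completely positive entropy along $\Lambda$. Then $\mu$ is a translate of the Haar measure of a closed $G$-invariant subgroup.
\end{theo}

\begin{proof}[Proof of Theorem~\ref{t:main}]
We use Thouvenot's joining argument, as in~\cite{KKS}. Let $\varphi$ be equivariant, and let $\mu$ be the image of $\lambda_{X_1}$ under $x\mapsto(x,\varphi(x))$. Then $(X_1\times X_2,\mu)$ is isomorphic to $(X_1,\lambda_{X_1})$, so by Theorem~\ref{t:meas} the measure $\mu$ is Haar measure on a coset of a closed invariant subgroup $Y$. This subgroup projects onto $X_1$. It meets $\{0\}\times X_2$ trivially, because translation by $(0,v)$ with $v\ne0$ moves the graph of $\varphi$ off itself. Hence $Y$ is the graph of a continuous equivariant homomorphism, which differs from $\varphi$ a.e.\ by a constant. If $\varphi$ is a conjugacy then this homomorphism is bijective.
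\end{proof}

For expansive actions of nilpotent groups, zero entropy implies the finiteness hypothesis.

\begin{coro}\label{c:nil}
Let $G$ be a finitely generated nilpotent group, and let $\Lambda$ be an infinite normal subgroup with $G/\Lambda\cong\ZZ$. Let $X_1$ and $X_2$ be expansive algebraic $G$-actions with zero entropy. If $X_1$ is mixing and has completely positive entropy along $\Lambda$, then every equivariant map from $X_1$ to $X_2$ is affine.
\end{coro}

\begin{proof}
We show that $\Lambda$ acts with finite entropy on any expansive zero-entropy algebraic $G$-action $X$. Fix a translation-invariant metric and an expansive constant $2\epsilon$. Say that $x,y$ are $\epsilon$-close on $A\subset G$ if $gx,gy$ are within $\epsilon$ for all $g\in A$. Let $B_n$ be the ball of radius $n$ in a word metric on $G$.

Since $\ZZ G$ is Noetherian, \cite[Th.~1.1]{BGL} (see also~\cite{CL}) shows that $X$ has no non-zero homoclinic point and has the strong topological Markov property. The latter gives $\delta>0$ and $r$ such that, for any finite $A$ and any $x,y$ that are $\delta$-close on $B_rA\setminus A$, some point $y'$ is $\epsilon$-close to $x$ on $A$ and $\epsilon$-close to $y$ off $A$. By expansiveness $y'-y$ is homoclinic, so $y'=y$. Thus, if $X$ is covered by $q$ sets of diameter less than $\delta$, then it is covered by $q^{|B_{n+r}\setminus B_n|}$ sets in each of which all points are $\epsilon$-close on $B_n$.

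By~\cite{Ba} we have $|B_n|\asymp n^D$ for some $D$, so $|B_{n+r}\setminus B_n|=O(n^{D-1})$ along a sequence of $n$. The ball $B_{\lfloor n/4\rfloor}$ meets $O(n)$ cosets of $\Lambda$, so $L_n=B_{\lfloor n/2\rfloor}\cap\Lambda$ has at least $cn^{D-1}$ elements, with $c>0$. Let $\mathcal U$ be an open cover of $X$. By expansiveness there is a $\rho$ such that any set of points that are $\epsilon$-close on $B_\rho$ lies in a member of $\mathcal U$. For large $n$ we have $B_\rho L_n\subset B_n$. Hence along our sequence $\bigvee_{s\in L_n}s^{-1}\mathcal U$ has a subcover with at most $e^{C|L_n|}$ members, where $C$ does not depend on $\mathcal U$. By the infimum rule~\cite[Th.~6.8]{DFR}, the topological entropy of $\Lambda$ is at most $C$. Now apply Theorem~\ref{t:main}.
\end{proof}

The maximal abelian subgroups of $H$ are the groups $\langle g,u_3\rangle\cong\ZZ^2$, with $g$ mapping to a primitive vector of $H/\langle u_3\rangle\cong\ZZ^2$. There are infinitely many of them, and each is normal with quotient $\ZZ$. So Theorem~\ref{t:heis} follows from Corollary~\ref{c:nil} and the next lemma.

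\begin{lemm}\label{l:generic}
An expansive mixing algebraic $H$-action has completely positive entropy along all but finitely many maximal abelian subgroups.
\end{lemm}

\begin{proof}
The dual module $M$ is finitely generated by expansiveness, and hence Noetherian. For a maximal abelian subgroup $\Lambda$, let $M_\Lambda$ be the set of elements whose annihilator in $\ZZ\Lambda$ lies in no principal prime ideal. This is a $\ZZ H$-submodule because $\Lambda$ is normal. If $M_\Lambda=0$ then every prime of $\ZZ\Lambda$ associated to $M$ is principal, and by mixing none is cyclotomic. In that case $\Lambda$ acts with completely positive entropy by~\cite[Th.~20.8]{Sc}.

Let $\Lambda=\langle g,u_3\rangle$ and $\Lambda'=\langle g',u_3\rangle$ be distinct. We claim that no non-zero submodule $N\subset M_\Lambda$ embeds in $M_{\Lambda'}$. Suppose that one does, and choose $m\in N$ whose annihilator $\mathfrak p$ in $\ZZ[u_3^{\pm1}]$ is prime. Let $K$ be the field of fractions of $\ZZ[u_3^{\pm1}]/\mathfrak p$. By mixing, $u_3$ is not a root of unity in $K$. So $K$ is infinite and $\mathfrak p$ is principal. It follows that every element of the non-zero $K$-vector space $K\otimes\ZZ Hm$ is killed by a non-zero polynomial in $g$, and by one in $g'$. Now $g'g=u_3^jgg'$ with $j\neq0$, so $V=K[g^{\pm1}]K[g'^{\pm1}]m$ is a non-zero finite-dimensional space invariant under $g$ and $g'$. Taking determinants gives $u_3^{j\dim V}=1$ in $K$, a contradiction.

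If infinitely many $M_\Lambda$ were non-zero then, as $M$ is Noetherian, there would be distinct $\Lambda_0,\dots,\Lambda_r$ with
\[
N=M_{\Lambda_0}\cap(M_{\Lambda_1}+\dots+M_{\Lambda_r})\ne0.
\]
Take $r$ minimal. Then the sum is direct and $N$ projects injectively to $M_{\Lambda_1}$, contrary to the claim.
\end{proof}

\section{Examples}\label{s:examples}

The first example is a Heisenberg counterpart of those in~\cite[\S3]{EW}.

\begin{exam}
The two actions of Example~\ref{e:helmet} are not conjugate, but their restrictions to any subgroup of infinite index are conjugate.

Both are expansive, since they are subsystems of the expansive action dual to $\ZZ H/(u_3-2)$. Over $\langle u_1,u_3\rangle$, each finitely generated submodule of $\QQ(t)$ embeds in $\ZZ[\frac12][t^{\pm1}]$. So this subgroup acts with entropy at most $\log2$, and $H$ acts with zero entropy.

A non-central element $g=u_1^au_2^bu_3^c$ changes the order of a rational function at $0$ by $a$, and its degree at infinity by $a+b$. For $r\ne0$ the functions $g^jr$ are therefore linearly independent over $\QQ$. It follows that both actions are mixing, and that $(u_3-2)$ is the only prime of $\ZZ\Lambda$ associated to $M_\pm$ for each maximal abelian $\Lambda$. By~\cite[Th.~20.8]{Sc} and~\cite{RS}, every such $\Lambda$ acts as a Bernoulli shift. The two actions coincide on the subgroup $\langle u_1,u_2^2,u_3\rangle$ of index two, so their $\Lambda$-entropies agree and their $\Lambda$-sub-actions are conjugate~\cite{OW}. Every subgroup of infinite index in $H$ is abelian, and so lies in some such $\Lambda$.

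A homomorphism $M_+\to M_-$ sends $1$ to a function $r$ with $u_2r=(1+u_1)r$ in $M_-$, that is, with $r(2t)=-r(t)$. The lowest coefficient of $r$ shows that $r=0$. By Theorem~\ref{t:heis}, every equivariant map from $X_{M_-}$ to $X_{M_+}$ is constant.
\end{exam}

In the next example $\Lambda$ may have exponential growth.

\begin{exam}
Let $\Lambda$ be an amenable group for which $\FF_p\Lambda$ has no zero divisors. Let $r\in\FF_p\Lambda$, and suppose that some homomorphism $\ell\colon\Lambda\to\mathbb R$ is not constant on the support of $r$. For instance, $\Lambda$ may be $\ZZ\wr\ZZ$ or a solvable Baumslag--Solitar group $BS(1,n)$, with $r=1+s+t$ for the standard generators $s,t$. Right multiplication by $r$ is dual to a surjective linear cellular automaton $\Phi$ on $\FF_p^\Lambda$. The natural extension of $\Phi$ is an algebraic action of $\Lambda\times\ZZ$, on which $\Lambda$ acts with entropy $\log p$ and completely positive entropy.

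The diameter of the image under $\ell$ of the support is additive under multiplication in $\FF_p\Lambda$. So $\gamma ar^n=a$ with $a\neq0$, $\gamma\in\Lambda$ and $n\ge0$ forces $n=0$, and leaves finitely many choices for $\gamma$. The action is therefore mixing. By Theorem~\ref{t:main}, every measurable self-map of the Bernoulli shift $\FF_p^\Lambda$ that commutes with $\Lambda$ and $\Phi$ is affine. Theorem~\ref{t:meas} likewise classifies the jointly invariant measures whose natural extension is mixing and has completely positive entropy along $\Lambda$. For $\Lambda=\ZZ$, results of this kind are in~\cite{HMM,Ei}.
\end{exam}

\section{Proof of Theorem~\ref{t:meas}}\label{s:proof}

Let $X$ and $\mu$ be as in the theorem. The group of translations preserving $\mu$ is automatically $G$-invariant, so we may replace $G$ by the normalizer of $\Lambda$ and assume that $\Lambda$ is normal. Characters are regarded as functions of modulus one. A character $\xi$ is {\bf biased} if $\widehat\mu(\xi)=\int\xi\,d\mu\neq0$.

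The idea resembles the Skitovich--Darmois characterization of Gaussian laws. We show that for a biased character $\xi$, the function $\xi\circ g$ is nearly a product of functions of disjoint bounded pieces of a Bernoulli process, uniformly in $g\in G$. For a suitable $g$, mixing makes every factor small. This produces a Gaussian component, which finite entropy does not allow.

From now on $\h$ denotes $\Lambda$-entropy and $\HH$ denotes Shannon entropy. We use the standard properties of entropy for amenable groups~\cite{KL}, including the Abramov--Rokhlin formula~\cite{WZ}, and the fact that completely positive entropy passes to products~\cite{GTW}. A family of random elements of $X$ is {\bf stationary} if it is equivariant for a measure-preserving action of $\Lambda$ on the underlying probability space. Automorphisms of $\Lambda$ preserve entropy, so for each $g\in G$:
\begin{equation}\label{e:twist}
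\parbox{0.82\textwidth}{applying $g$ to a stationary family, and twisting the underlying action by $\gamma\mapsto g^{-1}\gamma g$, gives a stationary family with the same entropies and conditional entropies.}
\end{equation}

We begin with four lemmas. The first is known; for $\ZZ^d$ it is also the starting point of~\cite{Bh08}.

\begin{lemm}\label{l:usc}
The function $\nu\mapsto\h(\nu)$ is bounded and upper semicontinuous on the $\Lambda$-invariant probability measures on $X$.
\end{lemm}

\begin{proof}
Let $(x,w)$ have law $\lambda_X\times\nu$. The pair $(x,x+w)$ is a self-joining of $\lambda_X$ with entropy $\h(\lambda_X)+\h(\nu)$, so $\h(\nu)\le\h(\lambda_X)$. For a finite partition $P$ of $X$, let $e_P(\nu)$ be the entropy of the process generated by $P(x)$ and $P(x+w)$. Then
\[
0\le\h(\lambda_X)+\h(\nu)-e_P(\nu)\le2\bigl(\h(\lambda_X)-\h(\lambda_X,P)\bigr).
\]
The probabilities of cylinders for this process are $\nu$-integrals of continuous functions of the form $w\mapsto\lambda_X(C\cap(C'-w))$. So $e_P$ is an infimum of continuous functions, and $\h$ is a uniform limit of upper semicontinuous functions.
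\end{proof}

\begin{lemm}\label{l:indep}
For $f\in L^\infty(\mu)$ and $\epsilon>0$ there is a $\delta>0$ with the following property. If $x$ is stationary with law $\mu$, and $\cW$ is an invariant $\sigma$-algebra with $\h(x\mid\cW)>\h(\mu)-\delta$, then
\[
\bigl\|\EE[f(x)\mid\cW]-\textstyle\int f\,d\mu\bigr\|_2<\epsilon.
\]
\end{lemm}

\begin{proof}
We may assume that $f$ is measurable for a finite partition $P$. By Pinsker's inequality it suffices to make $\HH(P)-\HH(P\mid\cW)$ small. Write $P^S=\bigvee_{s\in S}s^{-1}P$, and let $\epsilon'>0$. Rudolph and Weiss~\cite{RW} proved that there is a finite $K\subset\Lambda$ such that $\HH(P^S)\ge|S|(\HH(P)-\epsilon')$ for every finite $S$ with $s's^{-1}\notin K$ for distinct $s,s'\in S$. (If the action is not free, first multiply it by a Bernoulli shift.) Every finite $F\subset\Lambda$ contains such a set with $|S|\ge|F|/(2|K|+1)$, and
\begin{align*}
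|S|\bigl(\HH(P)-\HH(P\mid\cW)-\epsilon'\bigr)&\le\HH(P^S)-\HH(P^S\mid\cW)\\
&\le\HH(P^F)-\HH(P^F\mid\cW).
\end{align*}
Along a F{\o}lner sequence, the last expression divided by $|F|$ tends to $\h(P)-\h(P\mid\cW)\le\h(\mu)-\h(x\mid\cW)$. So $\HH(P)-\HH(P\mid\cW)\le\epsilon'+(2|K|+1)\delta$.
\end{proof}

\begin{lemm}\label{l:four}
Suppose that for each $n$ we have a stationary family $x_1,x_2,y_1,y_2$, each of law $\mu$, and an invariant $\sigma$-algebra $\cZ$ over which $x_1,x_2$ are conditionally independent, as are $y_1,y_2$. Put $w=x_1+x_2-y_1-y_2$. If $\h(\cZ)\to0$ and $w\to0$ in probability as $n\to\infty$, then for every biased $\xi$,
\[
\sup_{g\in G}\bigl|\EE\,\xi(gw)-1\bigr|\longrightarrow0.
\]
\end{lemm}

\begin{proof}
Let $b=\widehat\mu(\xi)$. Lemma~\ref{l:usc} gives $\h(w)\to0$, and
\[
\h(x_1\mid x_2,\cZ,w)\ge\h(x_1\mid\cZ)-\h(w)\ge\h(\mu)-\h(\cZ)-\h(w).
\]
The same bound holds for $x_2,y_1,y_2$ conditioned on their partners, $\cZ$ and $w$. Take expectations in
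\[
\xi(gy_1)\xi(gy_2)=\xi(gx_1)\xi(gx_2)\overline{\xi(gw)},
\]
and apply Lemma~\ref{l:indep} and~\eqref{e:twist} to one factor at a time. This gives $b^2=b^2\,\EE\,\overline{\xi(gw)}+o(1)$, uniformly in $g$.
\end{proof}

The last lemma is the product test of Harrow and Montanaro. Let $\Omega=\prod_\beta\Omega_\beta$ be a countable product of finite probability spaces. Let $A$ be a random set containing each index independently with probability $\frac12$. Take four independent points $\omega^0,\omega^1,\varpi^0,\varpi^1$ of $\Omega$, and let $\omega^{ij}$ agree with $\omega^i$ on $A$ and with $\varpi^j$ off $A$. For a function $\eta$ of modulus one on $\Omega$, put
\[
\tau(\eta)=\EE\Bigl[\eta(\omega^{00})\,\eta(\omega^{11})\,\overline{\eta(\omega^{01})\,\eta(\omega^{10})}\Bigr].
\]

\begin{lemm}\label{l:product}
We have $\inf\|\eta-\prod_\beta\phi_\beta(\omega_\beta)\|_2^2\le400(1-\tau(\eta))$, the infimum being over functions $\phi_\beta$ of modulus one, all but finitely many equal to $1$.
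\end{lemm}

\begin{proof}
By approximation we may assume that there are finitely many indices. Regard $\eta$ as a unit vector in $\bigotimes L^2(\Omega_\beta)$, with reduced density operators $\rho_A$. Then $\tau(\eta)=\EE\operatorname{tr}\rho_A^2$. By~\cite[Th.~1 and Lemma~2]{HM}, this is at most $1-\frac{11}{512}\epsilon$, where $1-\epsilon$ is the maximum of $|\langle\eta,v\rangle|^2$ over unit product vectors $v$. So some such $v$ has $\|\eta-v\|_2^2\le\frac{1024}{11}(1-\tau(\eta))$. Replacing each factor of $v$ by its phase at most doubles $|\eta-v|$ at each point.
\end{proof}

We now prove the theorem.

\step{Step 1: reduction.}
The biased characters generate a $G$-invariant subgroup of $\widehat X$. It is enough to show that the image of $\mu$ in the corresponding factor of $X$ is a point mass, for then $|\widehat\mu|$ is the indicator function of this subgroup. So assume that the biased characters generate $\widehat X$ and that $\mu$ is not a point mass. Then $\h(\mu)>0$.

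The convolution powers of $\mu$ satisfy the same hypotheses. Their entropies are bounded, so they cannot double at every squaring (compare~\cite{LMP}). Replacing $\mu$ by a convolution power, we may assume that
\[
\Delta=2\h(\mu)-\h(\mu*\mu)>0.
\]
We shall construct $\Lambda$-invariant probability measures $\nu_1,\nu_2,\dots$ such that
\begin{equation}\label{e:goal}
\h(\nu_1)\ge\Delta,\qquad [k]_*\nu_k=\nu_1,\qquad\nu_k\to\delta_0,
\end{equation}
where $[k]$ is multiplication by $k$. Then $\h(\nu_k)\ge\Delta$ for all $k$, which contradicts Lemma~\ref{l:usc}.

\step{Step 2: the construction.}
Enumerate the biased characters and fix a translation-invariant metric on $X$. For each $n\ge1$ we make the following choices, in the order given. Dependence on $n$ is suppressed, and $o(1)$ refers to $n\to\infty$.

(a) Austin's weak Pinsker theorem~\cite{Au} says that a free ergodic action of an amenable group is the product of a Bernoulli shift and a system of arbitrarily small entropy. Apply it to the product of $(X,\mu)$ with a two-symbol Bernoulli shift. We obtain a $\Lambda$-factor map $\psi\colon Z\times B^\Lambda\to(X,\mu)$ with $\h(Z)<1/n$. The entropy is finite, so the alphabet $B$ may be taken finite~\cite{OW}. The shift is $(\gamma\omega)_s=\omega_{\gamma^{-1}s}$. Let $(z,\omega)$ and $(\tilde z,\tilde\omega)$ be independent random points of $Z\times B^\Lambda$, and put $x=\psi(z,\omega)$ and $\tilde x=\psi(\tilde z,\tilde\omega)$.

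(b) Let $P$ be a finite partition of $X$ into sets of diameter less than $1/n$. Choose a finite partition $D$ of $Z$ and a finite set $W\subset\Lambda$ containing the identity $e$ such that, outside an event of probability $1/n$,
\begin{itemize}
\item $P(x)$ agrees with a function of $(D(z),\omega_W)$, and
\item $P(x+\tilde x)$ agrees with a $P$-valued function $\sigma_e$ of the variables $(D(z),D(\tilde z),\omega_W,\tilde\omega_W)$.
\end{itemize}
Make the second approximation so good that $\HH(\sigma_e\mid P(x+\tilde x))<1/n$. The process $\sigma_s=\sigma_e\circ s^{-1}$ then has $\h(\sigma)\le\h(\mu*\mu)+1/n$. For $S\subset\Lambda$ write $d_S=(D(s^{-1}z))_{s\in S}$, and define $\tilde d_S$ in the same way.

(c) Take a finite set $F\subset\Lambda$. Independently of everything else, give the elements of $\Lambda$ independent uniform labels in $[0,1]$, and assign each $s\in\Lambda$ to the element of $sF$ with the least label. The fibres form a $\Lambda$-invariant random partition $\cT$ of $\Lambda$ into {\bf cells}, each contained in a translate $\gamma F^{-1}$. The points $s$ and $e$ share a cell with probability $|sF\cap F|/|sF\cup F|$. By amenability we can choose $F$ so that $W$ lies in one cell with probability at least $1-1/n$.

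(d) Let $\cF$ be the $\sigma$-algebra generated by $\cT,z,\tilde z$. For a cell $\beta$, the string $\sigma_\beta=(\sigma_s)_{sW\subset\beta}$ is a function of $(d_\beta,\tilde d_\beta,\omega_\beta,\tilde\omega_\beta)$. Independently for each cell, draw a new pair $(\omega'_\beta,\tilde\omega'_\beta)$ from the conditional law of $(\omega_\beta,\tilde\omega_\beta)$ given $(d_\beta,\tilde d_\beta,\sigma_\beta)$. Given $\cF$, different cells are then independent, the primed and unprimed strings are exchangeable, and $(\omega',\tilde\omega')$ has the product law. Put
\[
x'=\psi(z,\omega'),\quad\tilde x'=\psi(\tilde z,\tilde\omega'),\quad w=x'-x,\quad\tilde w=\tilde x'-\tilde x.
\]
All of these are jointly stationary. Given $\cT$, let $\cD_\beta$ be the finite $\sigma$-algebra generated by $d_\beta,\tilde d_\beta,\omega_\beta,\tilde\omega_\beta,\omega'_\beta,\tilde\omega'_\beta$. There are finitely many cells up to translation, so there is a $p>0$ such that every non-null atom of every $\cD_\beta$ has probability at least $p$, given $\cT$.

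(e) Choose $g\in G$ so that, for each of the first $n$ biased characters $\xi$ and each set $S$ contained in a translate $\gamma F^{-1}$,
\begin{equation}\label{e:mix}
\bigl\|\EE[\xi(gx)\mid d_S,\omega_S]-\widehat\mu(\xi)\bigr\|_2^2\le p/n^3.
\end{equation}
To see that this is possible, note that the functions $f$ of $(d_{F^{-1}},\omega_{F^{-1}})$ form a finite-dimensional space. The covariance of $\xi(gx)$ with $f\circ\gamma^{-1}$ equals that of $\xi(g\gamma x)$ with $f$, and by mixing it is small unless $g\gamma$ lies in a certain finite set. As $\Lambda$ has infinite index, some coset $g\Lambda$ avoids this set.

\step{Step 3: resampling has entropy but preserves the sum.}
When $W$ lies in one cell, resampling does not change $\sigma_e$. So $x+\tilde x$ and $x'+\tilde x'$ lie in the same atom of $P$ with probability $1-o(1)$, and $w+\tilde w\to0$ in probability. Lemmas~\ref{l:usc} and~\ref{l:four} give
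\begin{equation}\label{e:sum}
\h(w+\tilde w)=o(1),\qquad\EE\,\xi(gw)\,\xi(g\tilde w)=1-o(1)
\end{equation}
for each biased $\xi$.

Let $\cC$ be generated by $\cF$ and all the $\sigma_\beta$. Given $\cC$, the pairs $(x,\tilde x)$ and $(x',\tilde x')$ are independent and identically distributed. Since $\cT$ is independent of $(x,\tilde x)$,
\begin{align*}
\h(w,\tilde w)&\ge\h(x',\tilde x'\mid x,\tilde x,\cC)=\h(x,\tilde x\mid\cC)\\
&\ge2\h(\mu)-2\h(Z)-\h(\sigma)\ge\Delta-3/n.
\end{align*}
With~\eqref{e:sum} this gives
\begin{equation}\label{e:entropy}
\h(w)\ge\Delta-o(1).
\end{equation}

\step{Step 4: a biased character is nearly a product over cells.}
In Steps 4--6 we fix a biased character $\xi$, and write $b=\widehat\mu(\xi)$ and $\eta(z,\omega)=\xi(g\psi(z,\omega))$. Constants $C$ depend only on $b$.

Form the points $\omega^{ij}\in B^\Lambda$ of Lemma~\ref{l:product}, with the cells of $\cT$ as indices, and put $x^{ij}=\psi(z,\omega^{ij})$. Each has law $\mu$. Given $z$, the points $x^{00},x^{11}$ are independent, as are $x^{01},x^{10}$. If $W$ lies in one cell, then either $\omega^{i0}_W=\omega^{i1}_W$ for both $i$, or $\omega^{0j}_W=\omega^{1j}_W$ for both $j$. By (b) and (c), therefore, $x^{00}+x^{11}-x^{01}-x^{10}\to0$ in probability. Lemma~\ref{l:four} shows that the mean of $\tau(\eta(z,\cdot))$ over $(\cT,z)$ tends to $1$.

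Apply Lemma~\ref{l:product} for each $(\cT,z)$, choosing the approximating product measurably from a countable dense family. We obtain functions $\theta=\theta(\cT,z)$ and $\phi_\beta=\phi_\beta(\cT,z,\omega_\beta)$ of modulus one such that $m_\beta=\EE[\phi_\beta\mid\cT,z]\ge0$ and
\begin{equation}\label{e:prod}
\Bigl\|\eta-\theta\prod_\beta\phi_\beta\Bigr\|_2=o(1).
\end{equation}
By Lemma~\ref{l:indep} and~\eqref{e:twist}, $\EE[\eta\mid z]\to b$, so $\theta\prod m_\beta\to b$ in probability. On the event where $\prod m_\beta<|b|/2$, redefine all the $\phi_\beta$ to be $1$. Then~\eqref{e:prod} still holds, and $\prod m_\beta\ge|b|/2$ always. Hence $\sum(1-m_\beta)\le\log(2/|b|)$. The functions $v_\beta=\phi_\beta/m_\beta$ satisfy $|v_\beta|\le2/|b|$ and
\begin{equation}\label{e:v}
\Bigl\|\eta/b-\prod_\beta v_\beta\Bigr\|_2=o(1).
\end{equation}

The effect of resampling the cell $\beta$ is measured by
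\[
\Theta_\beta=\phi_\beta(\cT,z,\omega'_\beta)/\phi_\beta(\cT,z,\omega_\beta).
\]
Define $\tilde\Theta_\beta$ in the same way from $\tilde z,\tilde\omega_\beta,\tilde\omega'_\beta$. Since $\EE[|\phi_\beta-1|^2\mid\cF]=2(1-m_\beta)$, we have
\begin{equation}\label{e:second}
\sum_\beta\EE\bigl[|\Theta_\beta-1|^2\mid\cF\bigr]\le C,
\end{equation}
and likewise for $\tilde\Theta_\beta$.

\step{Step 5: the effect of a cell depends only on local data.}
By~\eqref{e:sum} and~\eqref{e:prod}, $\EE\prod_\beta\Theta_\beta\tilde\Theta_\beta=1-o(1)$. Given $\cF$, the factors are independent. Conditioning further on $\sigma_\beta$ shows that $\EE[\Theta_\beta\tilde\Theta_\beta\mid\cF]$ is an average of squared moduli. It therefore equals $1-r_\beta$, where
\[
r_\beta=\tfrac12\,\EE\bigl[|\Theta_\beta-\tilde\Theta_\beta^{-1}|^2\mid\cF\bigr]\in[0,1].
\]
Thus $\EE\exp(-\sum r_\beta)\ge1-o(1)$. As $\sum r_\beta\le C$ by~\eqref{e:second}, it follows that $\EE\sum r_\beta=o(1)$.

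Given $\cF$, the law of the four strings on $\beta$ depends on $(z,\tilde z)$ only through $(d_\beta,\tilde d_\beta)$. Hence:
\begin{equation}\label{e:local}
\parbox{0.82\textwidth}{given $\cT$ and $\cD_\beta$, the points $z$ and $\tilde z$ are independent, and $z$ has its conditional law given $d_\beta$.}
\end{equation}
In particular $\Theta_\beta$ and $\tilde\Theta_\beta$ are conditionally independent. So the conditional variance of $\Theta_\beta$ is at most the conditional mean of $|\Theta_\beta-\tilde\Theta_\beta^{-1}|^2$. Writing $R_\beta=\EE[\Theta_\beta\mid\cT,\cD_\beta]$, we get
\begin{equation}\label{e:R}
\EE\sum_\beta|\Theta_\beta-R_\beta|^2=o(1).
\end{equation}

\step{Step 6: no cell has a large effect.}
We claim that
\begin{equation}\label{e:fourth}
\EE\sum_\beta|\Theta_\beta-1|^4=o(1).
\end{equation}
Condition on $\cT$, and let $\|\cdot\|$ denote the conditional $L^2$ norm. By~\eqref{e:second}, $\sum\|R_\beta-1\|^2\le C$. Call a cell {\bf heavy} if $\|R_\beta-1\|^2>p/n^2$. There are at most $Cn^2/p$ heavy cells. For every other cell $|R_\beta-1|\le1/n$ almost surely, by the choice of $p$. So the other cells contribute at most $C/n^2$ to $\sum\||R_\beta-1|^2\|^2$. In view of~\eqref{e:R} and the bound $|R_\beta|\le1$, it remains to prove that
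\begin{equation}\label{e:heavy}
\EE\sum_{\beta\text{ heavy}}\|R_\beta-1\|^2=o(1).
\end{equation}

On $L^2(Z\times B^\Lambda)$ the operators
\[
\Pi_\beta=\EE[\,\cdot\mid d_\beta,\omega_\beta]-\EE[\,\cdot\mid d_\beta]
\]
are orthogonal projections. Their ranges are mutually orthogonal, since the range of $\Pi_\beta$ consists of functions of $(z,\omega_\beta)$ with mean zero given $z$. Put $v=\prod v_\beta$ and $V_\beta=\EE[v_\beta\mid d_\beta,\omega_\beta]$. Then $\Pi_\beta v=V_\beta-1$, while $\|\Pi_\beta\eta\|^2\le p/n^3$ for large $n$ by~\eqref{e:mix}. Hence
\begin{equation}\label{e:V}
\sum_{\beta\text{ heavy}}\|V_\beta-1\|^2\le2\|v-\eta/b\|^2+C/n,
\end{equation}
and by~\eqref{e:v} the mean of the right side over $\cT$ is $o(1)$.

Let $v'_\beta$ and $V'_\beta$ be the same functions with $\omega'_\beta$ in place of $\omega_\beta$. Then $v'_\beta=\Theta_\beta v_\beta$. Taking expectations given $\cD_\beta$ and using~\eqref{e:local},
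\[
V'_\beta=R_\beta V_\beta+\EE\bigl[(\Theta_\beta-R_\beta)v_\beta\mid\cD_\beta\bigr].
\]
Since $V'_\beta$ has the same law as $V_\beta$, it follows that
\[
\|R_\beta-1\|\le2\|V_\beta-1\|+\tfrac2{|b|}\|\Theta_\beta-R_\beta\|.
\]
Together with~\eqref{e:R} and~\eqref{e:V} this proves~\eqref{e:heavy}, and so~\eqref{e:fourth}.

\step{Step 7: conclusion.}
For $k\ge1$ define $\omega^{(k)}$ by using $\omega'_\beta$ with probability $k^{-2}$ and $\omega_\beta$ otherwise, independently for each cell. Given $\cF$ it has the product law, so~\eqref{e:prod} holds at $(z,\omega^{(k)})$ too. Let $\nu_{k,n}$ be the law of $g\bigl(\psi(z,\omega^{(k)})-x\bigr)$, which is $\Lambda$-invariant. Passing to a subsequence of $n$, assume that $\nu_{k,n}$ converges to a measure $\nu_k$ for every $k$. Since $\nu_{1,n}$ is the law of $gw$, we have $\h(\nu_1)\ge\Delta$ by~\eqref{e:twist}, \eqref{e:entropy} and Lemma~\ref{l:usc}.

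Any character $\chi$ is a product $\xi_1\cdots\xi_r$ of biased characters. Let $a_\beta$ be the sum of the arguments, taken in $(-\pi,\pi]$, of the $r$ corresponding variables $\Theta_\beta$. By~\eqref{e:second} and~\eqref{e:fourth},
\[
\EE\sum_\beta a_\beta^2\le C_\chi,\qquad\EE\sum_\beta a_\beta^4=o(1).
\]
Exchanging $\omega_\beta$ and $\omega'_\beta$ conjugates $e^{ia_\beta}$, so $\EE[e^{ila_\beta}\mid\cF]$ is real for every integer $l$. By~\eqref{e:prod} and the conditional independence of the cells, for fixed $k$ and $l$,
\begin{equation}\label{e:fourier}
\widehat{\nu}_{k,n}(\chi^l)=\EE\prod_\beta\Bigl(1-k^{-2}\,\EE[1-\cos la_\beta\mid\cF]\Bigr)+o(1).
\end{equation}
All the factors lie in $[-1,1]$. Taking $l=1$ gives $|1-\widehat\nu_k(\chi)|\le C_\chi/k^2$, so $\nu_k\to\delta_0$. Finally,
\[
\bigl|k^{-2}(1-\cos ka)-(1-\cos a)\bigr|\le k^2a^4
\]
for all real $a$. Comparing the case $l=k$ of~\eqref{e:fourier} with the case $l=k=1$ therefore gives $\widehat\nu_k(\chi^k)=\widehat\nu_1(\chi)$, that is, $[k]_*\nu_k=\nu_1$. This establishes~\eqref{e:goal} and completes the proof of Theorem~\ref{t:meas}.\qed

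\section{Remarks}\label{s:remarks}

Theorem~\ref{t:main} fails if $\Lambda=G$, by the Ornstein--Weiss theory. It fails without mixing, as one sees by letting the second factor of $\Lambda\times\ZZ$ act trivially. It fails without finite entropy on $X_2$, since every measurable function $X_1\to\mathbb T$ defines an equivariant map to $\mathbb T^G$. On the other hand, the conclusion of Theorem~\ref{t:meas} says only that $|\widehat\mu|$ takes the values $0$ and $1$, and this can be checked one character at a time. So in both theorems it is enough that $\Lambda$ have finite entropy on each factor dual to a finitely generated $\ZZ G$-submodule.

Two questions are left open. The first is whether complete positivity in Theorem~\ref{t:meas} can be dropped, at the price of a factor with zero entropy along $\Lambda$, as in~\cite{Ru,EW,EL}. The second is Schmidt's question~\cite{Sc01}, \cite[\S5]{EW} of whether all mixing zero-entropy algebraic $\ZZ^d$-actions on connected groups are isomorphism rigid. Our results do not reach maps from a system of lower entropy rank to one of higher entropy rank. The simplest case is a map from a mixing toral $\ZZ^3$-action to the space helmet, where no subgroup has completely positive entropy on the source and finite entropy on the target. Lemma~\ref{l:generic} shows that this difficulty cannot arise for expansive actions of the Heisenberg group.

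\end{document}
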